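\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[breaklinks,colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\widetilde C}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\dimtot}{\operatorname{dimtot}}
\newcommand{\Dctf}{D_{\mathrm{ctf}}}

\begin{document}

\title[The non-isolated Milnor formula]{Semi-purity and the non-isolated Milnor formula for constructible \'etale sheaves}
\author{Claude}
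\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a function on a smooth scheme $X$ in positive characteristic, and let $\F$ be a constructible sheaf on $X$. Bao, Xiong and Yang showed that the non-acyclicity class of $(\F,f)$ is the cycle class of the intersection of $df$ with the characteristic cycle of $\F$, provided that $X$ is quasi-affine and the ground field is algebraically closed.

We give a short proof. We add to $f$ all polynomials of degree at most three at once; semi-purity then reduces the formula to the known case of an isolated characteristic point. The argument needs neither specialization over a trait nor a transcendental extension of the ground field. It works over any perfect field, and with Jouanolou's device it gives the formula for every smooth separated $X$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Throughout, $k$ is a perfect field of characteristic $p>0$, and $\Lambda$ is a finite local ring in which $p$ is invertible. Consider a smooth $k$-scheme $X$, a function $f:X\to\A^1_k$ and a complex $\F\in\Dctf(X,\Lambda)$. The cotangent bundle $T^*X$ carries Beilinson's singular support $SS(\F)$ \cite{Bei16} and Saito's characteristic cycle $CC(\F)$ \cite{Sai17}. The section $df:X\to T^*X$ meets $SS(\F)$ along the characteristic locus $Z=(df)^{-1}SS(\F)$. At an isolated point $x$ of $Z$, Saito's Milnor formula, which extends Deligne's formula for the constant sheaf \cite[Expos\'e~XVI]{SGA7}, reads
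\begin{equation}\label{eq:introSaito}
(CC(\F),df)_{T^*X,x}=-\dimtot R\Phi_{\bar x}(\F,f).
\end{equation}

\subsection{}
Each side of \eqref{eq:introSaito} has an analogue when $Z$ has positive dimension. On the left it is the refined Gysin pullback $df^!CC(\F)\in\CH_0(Z)$. On the right it is the non-acyclicity class $\cC^Z_{X/\A^1_k/k}(\F)$ of Yang and Zhao \cite{YZ25}. This class lies in $H^0_Z(X,\K_{X/\A^1_k/k})$, for a complex $\K_{X/\A^1_k/k}$ equipped with a morphism $\rho:\K_{X/k}\to\K_{X/\A^1_k/k}$. Let $\widetilde{\cl}=\rho\circ\cl$, where $\cl:\CH_0(Z)\to H^0_Z(X,\K_{X/k})$ is the cycle class map. Our result compares the two classes.

\begin{theorem}[Theorems~\ref{thm:qaf} and~\ref{thm:general}]\label{thm:intro}
Let $X$ be a smooth separated $k$-scheme of finite type and of pure dimension $d$. For every $\F\in\Dctf(X,\Lambda)$ and every morphism $f:X\to\A^1_k$, with $Z=(df)^{-1}SS(\F)$, we have
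\begin{equation}\label{eq:main}
\cC^Z_{X/\A^1_k/k}(\F)=\widetilde{\cl}\bigl(df^!CC(\F)\bigr)
\quad\text{in}\quad H^0_Z(X,\K_{X/\A^1_k/k}).
\end{equation}
\end{theorem}

For $X$ quasi-affine and $k$ algebraically closed, this is the theorem of Bao, Xiong and Yang \cite[Theorem~1.6]{BXY26}, and our main purpose is to simplify its proof. As stated, Theorem~\ref{thm:intro} is the case of their conjecture \cite[Conjecture~1.5]{BXY26} in which the target is the affine line. We do not consider other targets.

\subsection{}
In \cite[Section~4]{BXY26}, the function $f$ is deformed over a strictly henselian trait, so that the characteristic locus of the generic fiber is finite. That fiber lives over an imperfect field $K$, transcendental over $k$. The proof therefore has to show that $CC$ commutes with the extension $K^{\rm perf}/k$, which uses the continuity of Swan conductors, and then to descend from $K^{\rm perf}$ to $K$. To return to $f$, it compares the specialization maps on Chow groups and on \'etale cohomology, and applies the specialization theorem for non-acyclicity classes.

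We avoid all of these steps by working on the total space of a family. Embed a quasi-affine $X$ in an affine space and let $V$ be the space of polynomials of degree at most $3$. For the family $(f+g)_{g\in V}$, the difference of the two sides of \eqref{eq:main} is a single cohomology class on $X\times V$. It is supported on a closed subset $W$ of codimension $d$, whose components are all generically finite and dominant over $V$ (Lemma~\ref{lem:cubic}). By semi-purity and generic base change, such a class is determined by its restrictions over general \emph{closed} points of $V$. These restrictions vanish by the isolated Milnor formulas of Saito and of Yang--Zhao. So the class is zero, and we set $g=0$. This argument is given in Section~\ref{sec:qaf}, after the published results it uses are recalled in Section~\ref{sec:prelim}. Section~\ref{sec:general} removes the quasi-affine hypothesis and is not needed for the theorem of \cite{BXY26}.

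\subsection{}
No result of \cite{BXY26} is used below, but we owe to that paper the idea of perturbing $f$ by global functions in order to reach the two isolated formulas. The smooth map $X\times V\to T^*X$ also appears there, as a means of choosing one perturbation \cite[Lemma~4.15]{BXY26}. Our dimension count with pairs of points is of a kind familiar from Lefschetz pencils and Veronese embeddings, cf.\ \cite[Expos\'e~XVII]{SGA7}, \cite{Bei16} and \cite{Sai17}. Purity and the Milnor formula are combined in a similar spirit by Saito, Xiong and Yang \cite{SXY26}, to identify a microlocally defined class on $T^*X$ with the class of $CC(\F)$. We make no use of microlocalization.

\subsection*{Notation and Conventions}
\begin{enumerate}
\item Schemes are separated and of finite type over $k$, and unlabelled products are over $k$. Smooth schemes are assumed to be of pure dimension.
\item $\Dctf(X,\Lambda)$ is the category of constructible complexes of finite Tor-dimension. Functors between derived categories are understood to be derived.
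\item For $\pi:U\to S$ we put $\K_{U/S}=\pi^!\Lambda$. If $\pi$ is smooth of relative dimension $d$, we identify $\K_{U/S}$ with $\Lambda(d)[2d]$ by Poincar\'e duality.
\end{enumerate}

\section{Non-acyclicity classes and cycle classes}\label{sec:prelim}
This section collects known results, in the generality in which we need them.

\subsection{}\label{subsec:SS}
Let $X$ be smooth of dimension $d$ and let $\F\in\Dctf(X,\Lambda)$. The closed conical subset $SS(\F)\subset T^*X$ is of pure dimension $d$ \cite[Theorem~1.3]{Bei16}, and $CC(\F)$ is a $\mathbb Z$-linear combination of its components \cite[Theorems~5.9 and~5.18]{Sai17}. They have the following properties.
\begin{enumerate}
\item If $h:U\to X$ is smooth, then $SS(h^*\F)$ is the image of $SS(\F)\times_XU$ in $T^*U$ \cite[Corollary~4.5]{Sai17}.
\item Let $X\to Y$ be a morphism to a smooth scheme such that no nonzero covector of $Y$ pulls back into $SS(\F)$. Then it is universally locally acyclic relatively to $\F$ \cite[Lemma~4.2]{Sai17}.
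\item (Milnor formula, \cite[Theorem~5.9]{Sai17}.) Let $h:U\to X$ be \'etale, and let $\phi$ be a function on $U$ such that $d\phi$ meets $SS(h^*\F)$ over a single closed point $x$. Then
\begin{equation}\label{eq:SMF}
d\phi^!\bigl(h^*CC(\F)\bigr)=-\dimtot R\Phi_{\bar x}(h^*\F,\phi)\cdot[x]\quad\text{in}\quad\CH_0(x).
\end{equation}
\end{enumerate}

\subsection{}\label{subsec:NA}
Let $U\to S$ be smooth of relative dimension $d$ and let $\phi:U\to\A^1_S$ be an $S$-morphism. We abbreviate to $\K_\phi$ the complex $\K_{U/\A^1_S/S}$ of \cite[(4.6)]{YZ25}, which is the cofiber of a canonical morphism $\K_{U/\A^1_S}\to\K_{U/S}$. Since $\K_{U/S}=\phi^!\Lambda(1)[2]$, the defining triangle takes the form
\begin{equation}\label{eq:triangle}
\Lambda(d-1)[2d-2]\longrightarrow\Lambda(d)[2d]\xrightarrow{\ \rho\ }\K_\phi\xrightarrow{+1}.
\end{equation}
Let $W\subset U$ be closed. Suppose that $\G\in\Dctf(U,\Lambda)$ is universally locally acyclic over $S$, and that $\G|_{U\setminus W}$ is universally locally acyclic over $\A^1_S$. Then the non-acyclicity class $\cC^W_{U/\A^1_S/S}(\G)\in H^0_W(U,\K_\phi)$ is defined \cite[Definition~4.2]{YZ25}. We use two of its properties.
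\begin{enumerate}
\item (Pullback, \cite[Propositions~1.6 and~4.6]{YZ25}.) Let $b:U'\to U$ be the base change of a morphism $S'\to S$, or else an \'etale morphism, with $S'=S$. Let $\phi':U'\to\A^1_{S'}$ be induced by $\phi$. The canonical map from the pullback of \eqref{eq:triangle} to the triangle for $\phi'$ is an isomorphism on the first two terms, so it identifies $b^*\K_\phi$ with $\K_{\phi'}$. Under this identification,
\begin{equation}\label{eq:pullback}
b^*\cC^W_{U/\A^1_S/S}(\G)=\cC^{b^{-1}W}_{U'/\A^1_{S'}/S'}(b^*\G).
\end{equation}
\item (Cohomological Milnor formula, \cite[Theorem~6.1]{YZ25}.) If $S$ is the spectrum of a perfect field and $W$ is a closed point $x$, then
\begin{equation}\label{eq:CMF}
\cC^{\{x\}}_{U/\A^1_S/S}(\G)=-\dimtot R\Phi_{\bar x}(\G,\phi)\cdot\rho(\cl[x]).
\end{equation}
\end{enumerate}

\subsection{}\label{subsec:etale}
Keep $U\to S$ and $\phi$ as above, with $S$ smooth, and let $i:W\to U$ be a closed immersion. We need two classical theorems on the functor $i^!$.
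\begin{enumerate}
\item (Semi-purity, \cite[Cycle, 2.2.8]{SGA4h}.) If $W$ has codimension at least $c$, then $i^!\Lambda$ is concentrated in degrees $\geq2c$. By \eqref{eq:triangle}, $i^!\K_\phi$ is then concentrated in degrees $\geq2(c-d)$.
\item (Generic base change, \cite[Th.\ finitude, Th\'eor\`eme~1.9]{SGA4h}.) For all points $s$ in some dense open subset of $S$, the base change morphism
\begin{equation}\label{eq:gbc}
(i^!\K_\phi)|_{W_s}\longrightarrow i_s^!(\K_\phi|_{U_s})
\end{equation}
is an isomorphism. The cited theorem says this for the functor $j_*$, where $j:U\setminus W\to U$, and one passes to $i^!$ by the triangle $i_*i^!\to{\rm id}\to j_*j^*\xrightarrow{+1}$.
\end{enumerate}

We also use the standard compatibility of cycle classes with refined Gysin maps. For completeness, we recall how it follows from the case of pullbacks that preserve the codimension of the cycle \cite[Cycle, Th\'eor\`eme~2.3.8]{SGA4h}.

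\begin{lemma}\label{lem:gysin}
Let $\sigma$ be a section of a vector bundle $q:E\to X$ over a smooth scheme. Let $\alpha$ be a cycle of codimension $c$ on $E$, supported on a closed subset $A$, and put $Z=\sigma^{-1}(A)$. Then $\sigma^*\cl(\alpha)=\cl(\sigma^!\alpha)$ in $H^{2c}_Z(X,\Lambda(c))$.
\end{lemma}

\begin{proof}
By linearity and translation, we may assume that $\alpha=[A]$ with $A$ integral and that $\sigma$ is the zero section. Let $M\subset E\times\A^1$ be the closure of $\{(v,t):t\neq0,\ tv\in A\}$. Its fiber $M_1$ is $A$, and $M_0\subset E|_Z$ is the normal cone of the scheme $\sigma^{-1}(A)$ in $A$. Hence $[M_0]=q^*(\sigma^!\alpha)$ in $\CH_*(E|_Z)$, by the definition of $\sigma^!$ \cite[\S\S5.1, 6.1 and 6.2]{Ful98}.

Pulling $\cl[M]$ back along the zero section gives an element of $H^{2c}_{Z\times\A^1}(X\times\A^1,\Lambda(c))$. Its restrictions to $t=1$ and $t=0$ agree by homotopy invariance. Since $M$ is flat over $\A^1$, they are $\sigma^*\cl[M_1]=\sigma^*\cl(\alpha)$ and $\sigma^*\cl[M_0]=\sigma^*q^*\cl(\sigma^!\alpha)=\cl(\sigma^!\alpha)$.
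\end{proof}

\section{The Milnor formula on quasi-affine schemes}\label{sec:qaf}

\subsection{}\label{subsec:setup}
From now on we fix a smooth scheme $X$ of dimension $d$, a complex $\F\in\Dctf(X,\Lambda)$ and a function $f:X\to\A^1_k$. We write $C=SS(\F)$ and $\gamma=\cl(CC(\F))\in H^{2d}_C(T^*X,\Lambda(d))$.

\begin{theorem}\label{thm:qaf}
The equality \eqref{eq:main} holds if $X$ is quasi-affine.
\end{theorem}

We first extend both sides of \eqref{eq:main} to families.

\subsection{}\label{subsec:family}
By a \emph{family of functions} on $X$ we mean a smooth connected scheme $S$, an \'etale morphism $(h,\pi):U\to X\times S$, and a function $\phi$ on $U$, viewed as an $S$-morphism $U\to\A^1_S$. (For Theorem~\ref{thm:qaf}, open subschemes $U$ of $X\times S$ would suffice.) As $T^*(U/S)=T^*X\times_XU$, the relative differential of $\phi$ defines a morphism and a closed subset
\begin{equation}
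\sigma_\phi:U\longrightarrow T^*X,\qquad W_\phi=\sigma_\phi^{-1}(C).
\end{equation}

The complex $h^*\F$ satisfies the hypotheses of \S\ref{subsec:NA} with $W=W_\phi$. Indeed, in the decomposition $T^*U=h^*T^*X\oplus\pi^*T^*S$ we have $SS(h^*\F)=h^*C\oplus0$ by \S\ref{subsec:SS}(1). So no nonzero covector $\beta$ of $S$ pulls back into $SS(h^*\F)$. The pullback to $u\in U$ of a covector $a\,dt+\beta$ of $\A^1_S$ has first component $a\,\sigma_\phi(u)$. If this pullback lies in $SS(h^*\F)$ and $u\notin W_\phi$, then $a=0$ because $C$ is conical, and hence $\beta=0$. Both acyclicity conditions now follow from \S\ref{subsec:SS}(2).

We may therefore define the \emph{defect} of the family by
\begin{equation}\label{eq:defect}
\epsilon(\phi)=\cC^{W_\phi}_{U/\A^1_S/S}(h^*\F)-\rho(\sigma_\phi^*\gamma)\ \in\ H^0_{W_\phi}(U,\K_\phi).
\end{equation}
The function $f$ is a family with $S=\Spec k$ and $U=X$. By Lemma~\ref{lem:gysin}, the equality \eqref{eq:main} is equivalent to $\epsilon(f)=0$.

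\begin{lemma}\label{lem:defect}
Let $\phi:U\to\A^1_S$ be a family of functions on $X$.
\begin{enumerate}
\item Let $b:U'\to U$ be \'etale, or the base change of a morphism $S'\to S$ with $S'$ smooth and connected. The induced family $\phi'$ on $U'$ satisfies $\epsilon(\phi')=b^*\epsilon(\phi)$.
\item If $S$ is the spectrum of a finite extension of $k$ and $W_\phi$ is finite, then $\epsilon(\phi)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from \eqref{eq:pullback} and the identity $\sigma_{\phi'}=\sigma_\phi\circ b$.

(2) By excision and (1), we may assume that $W_\phi$ is one point $x$. As $k$ is perfect, $S$ is \'etale over $k$. So $h$ is \'etale, and the vanishing cycles of $\phi$ are the same over $\A^1_S$ and over $\A^1_k$. The map $\sigma_\phi$ is the section $d\phi$ followed by the \'etale map $T^*U\to T^*X$, so Lemma~\ref{lem:gysin} gives $\sigma_\phi^*\gamma=\cl(d\phi^!h^*CC(\F))$. By \eqref{eq:CMF} and \eqref{eq:SMF}, both terms of \eqref{eq:defect} equal $-\dimtot R\Phi_{\bar x}(h^*\F,\phi)\cdot\rho(\cl[x])$.
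\end{proof}

\subsection{}\label{subsec:cubic}
Let $\phi:U\to\A^1_S$ be a family with $U$ quasi-affine, and choose an immersion $U\to\A^n_k$. Let $V$ be the affine space of polynomials of degree at most $3$ on $\A^n_k$. We enlarge $\phi$ to a family over $T=S\times V$:
\begin{equation}
\psi:U\times V\longrightarrow\A^1_T,\qquad\psi(u,g)=\phi(u)+g(u).
\end{equation}
Put $W=W_\psi$ and $m=\dim T$. Note that $U\times V$ has pure dimension $m+d$.

\begin{lemma}\label{lem:cubic}
Every irreducible component of $W$ has dimension $m$ and dominates $T$.
\end{lemma}

\begin{proof}
The differentials of a polynomial of degree at most $3$ can be prescribed at two distinct geometric points $u_1,u_2$ of $\A^n$. Indeed, let $l,l'$ be affine linear functions with $l(u_1)=1$, $l(u_2)=0$ and $l'(u_1)=0$. Then $l^2l'$ has differential $dl'$ at $u_1$ and $0$ at $u_2$, and the roles of the two points can be exchanged.

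Let $P$ be the complement of the diagonal in $U\times_SU$. The maps $U\to X$ and $P\to X\times X$ are smooth. Since $T^*\A^n|_U\to T^*(U/S)$ is surjective, the previous paragraph shows that taking relative differentials of $g$ defines surjections of vector bundles
\begin{equation}
U\times V\longrightarrow T^*X\times_XU,\qquad
P\times V\longrightarrow(T^*X\times T^*X)\times_{X\times X}P.
\end{equation}
Translating by the relative differential of $\phi$ and projecting, we find that the morphisms
\begin{equation}
\sigma_\psi:U\times V\longrightarrow T^*X,\qquad
\sigma_\psi\times\sigma_\psi:P\times V\longrightarrow T^*X\times T^*X
\end{equation}
are smooth. By the first, $W$ has pure codimension $d$, that is, pure dimension $m$. By the second, the inverse image of $C\times C$ has pure codimension $2d$ in $P\times V$, hence also pure dimension $m$. This inverse image is the complement of the diagonal in $W\times_TW$. Therefore $\dim(W\times_TW)\leq m$.

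Let $W_1$ be a component of $W$, and let $m-e$ be the dimension of the closure of its image in $T$. The fiber of $W_1$ over the generic point of this closure has dimension $e$. So $\dim(W_1\times_TW_1)\geq(m-e)+2e$, which forces $e=0$.
\end{proof}

\begin{proposition}\label{prop:vanishing}
Let $\phi:U\to\A^1_S$ be a family of functions on $X$. If $U$ is quasi-affine, then $\epsilon(\phi)=0$.
\end{proposition}

\begin{proof}
The family $\phi$ is the base change of $\psi$ along $S\times\{0\}\to T$. By Lemma~\ref{lem:defect}(1), it is enough to prove that $\epsilon(\psi)=0$.

Let $i:W\to U\times V$ be the inclusion and put $\cH=\cH^0(i^!\K_\psi)$. As $W$ has codimension $d$, the complex $i^!\K_\psi$ is concentrated in degrees $\geq0$ by semi-purity, \S\ref{subsec:etale}(1). Thus $\epsilon(\psi)$ is a section of a sheaf:
\begin{equation}
\epsilon(\psi)\in H^0_W(U\times V,\K_\psi)=\Gamma(W,\cH).
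\end{equation}

By Lemma~\ref{lem:cubic} and \S\ref{subsec:etale}(2), there is a dense open subset $T^\circ\subset T$ such that, for every closed point $t\in T^\circ$, the fiber $W_t$ is finite and the base change morphism identifies $\Gamma(W_t,\cH|_{W_t})$ with $H^0_{W_t}((U\times V)_t,\K_{\psi_t})$. Under this identification, the restriction of the section $\epsilon(\psi)$ to $W_t$ is $\epsilon(\psi_t)$ by Lemma~\ref{lem:defect}(1), and this is zero by Lemma~\ref{lem:defect}(2). So the germ of $\epsilon(\psi)$ vanishes at every closed point of $W^\circ=W\times_TT^\circ$. The support of a section is closed, hence $\epsilon(\psi)|_{W^\circ}=0$.

It follows that $\epsilon(\psi)$ comes from $H^0_N(U\times V,\K_\psi)$, where $N=W\setminus W^\circ$. Every component of $W$ dominates $T$, so $N$ has codimension at least $d+1$ in $U\times V$. By semi-purity again, $H^0_N(U\times V,\K_\psi)=0$.
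\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qaf}]
Apply Proposition~\ref{prop:vanishing} with $S=\Spec k$, $U=X$ and $\phi=f$.
\end{proof}

\section{The Milnor formula on arbitrary smooth schemes}\label{sec:general}

\subsection{}
We keep the notation of \S\ref{subsec:setup}. In Proposition~\ref{prop:vanishing}, only the total space $U$ of the family is required to be quasi-affine. This freedom gives the general case.

\begin{theorem}\label{thm:general}
The equality \eqref{eq:main} holds for every smooth separated $X$.
\end{theorem}

\subsection{}\label{subsec:jouanolou}
We may assume that $X$ is connected. Being regular, Noetherian and separated, it has an ample family of line bundles. By the theorem of Jouanolou and Thomason \cite[Lemme~1.5]{Jou73}, \cite[Proposition~4.4]{Wei89}, there is therefore a torsor $q:S\to X$ under a vector bundle such that $S$ is affine. The scheme $S$ is smooth and connected. We need a quasi-affine \'etale neighbourhood of the graph of $q$. Neighbourhoods of this kind exist in much greater generality \cite{AHHR24}; in our case one can be written down.

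\begin{lemma}\label{lem:slice}
There are a quasi-affine scheme $U$, an \'etale morphism $(h,\pi):U\to X\times S$ and a morphism $\delta:S\to U$ such that $h\circ\delta=q$.
\end{lemma}

\begin{proof}
Choose a closed immersion $S\to\A^n_k$. The relative tangent bundle $E=T(S/X)$ is a subbundle of $TS$, hence of the trivial bundle $S\times\A^n$. As $S$ is affine, there is a linear retraction $r:S\times\A^n\to E$. Consider
\begin{equation}
\theta:S\times S\longrightarrow X\times E,\qquad(a,b)\longmapsto\bigl(q(a),\,r_b(a-b)\bigr).
\end{equation}
This is a morphism of smooth $S$-schemes, with structure maps given by the second projection and by $E\to S$. Its relative tangent map at $(b,b)$ is
\begin{equation}
(dq,r_b):T_bS\longrightarrow T_{q(b)}X\oplus E_b.
\end{equation}
This map is bijective, because $dq$ is surjective with kernel $E_b$, and $r_b$ is the identity on $E_b$. So $\theta$ is \'etale on an open neighbourhood $O$ of the diagonal.

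Let $U\to X\times S$ be the base change of $\theta|_O$ along the zero section $X\times S\to X\times E$. It is \'etale. The scheme $U$ is locally closed in the affine scheme $S\times S$, so it is quasi-affine. The diagonal of $S$ factors through $U$ and gives $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $U$ as in Lemma~\ref{lem:slice}. The family $\phi=f\circ h$ is obtained from $f$ by base change along $S\to\Spec k$, followed by restriction along the \'etale map $U\to X\times S$. Lemma~\ref{lem:defect}(1) and Proposition~\ref{prop:vanishing} give $h^*\epsilon(f)=\epsilon(\phi)=0$ in $H^0_{h^{-1}Z}(U,h^*\K_f)$. Pulling back along $\delta$, we see that $\epsilon(f)$ lies in the kernel of
\begin{equation}\label{eq:homotopy}
q^*:H^0_Z(X,\K_f)\longrightarrow H^0_{q^{-1}Z}(S,q^*\K_f).
\end{equation}
Locally on $X$, the morphism $q$ is the projection of an affine space. Hence $\K_f\to q_*q^*\K_f$ is an isomorphism by homotopy invariance, and \eqref{eq:homotopy} is bijective. Therefore $\epsilon(f)=0$, which is \eqref{eq:main}.
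\end{proof}

\begin{thebibliography}{99}

\bibitem{AHHR24}
J. Alper, J. Hall, D. Halpern-Leistner, and D. Rydh,
\emph{Artin algebraization for pairs with applications to the local structure of stacks and Ferrand pushouts},
Forum Math. Sigma 12 (2024), Paper No. e20.

\bibitem{BXY26}
K. Bao, J. Xiong, and E. Yang,
\emph{Characteristic cycles and non-acyclicity classes for constructible \'etale sheaves},
arXiv:2610.25732 (2026).

\bibitem{Bei16}
A. Beilinson, \emph{Constructible sheaves are holonomic},
Selecta Math. (N.S.) 22 (2016), 1797--1819.

\bibitem{SGA4h}
P. Deligne, \emph{Cohomologie \'etale} (SGA~$4\frac12$),
Lecture Notes in Math., vol. 569, Springer, Berlin, 1977.

\bibitem{SGA7}
P. Deligne and N. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA~7~II),
Lecture Notes in Math., vol. 340, Springer, Berlin, 1973.

\bibitem{Ful98}
W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, Berlin, 1998.

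\bibitem{Jou73}
J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique},
in \emph{Algebraic $K$-theory I}, Lecture Notes in Math., vol. 341, Springer, Berlin, 1973, pp. 293--316.

\bibitem{Sai17}
T. Saito, \emph{The characteristic cycle and the singular support of a constructible sheaf},
Invent. Math. 207 (2017), 597--695.

\bibitem{SXY26}
T. Saito, J. Xiong, and E. Yang,
\emph{Singular supports, characteristic cycles, and microlocalization of constructible sheaves},
arXiv:2609.06625 (2026).

\bibitem{Wei89}
C. Weibel, \emph{Homotopy algebraic $K$-theory},
in \emph{Algebraic $K$-theory and algebraic number theory}, Contemp. Math., vol. 83, Amer. Math. Soc., Providence, RI, 1989, pp. 461--488.

\bibitem{YZ25}
E. Yang and Y. Zhao, \emph{Cohomological Milnor formula and Saito's conjecture on characteristic classes},
Invent. Math. 240 (2025), 123--191.

\end{thebibliography}
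\end{document}
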